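\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, tikz, geometry, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem \ref{thm:explicit}}
\newtheorem*{thmB}{Theorem \ref{thm:surfaces}}
\newtheorem*{thmC}{Theorem \ref{thm:oneprime}}
\newtheorem*{thmD}{Theorem \ref{thm:quadratic}}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\DeclareMathOperator{\tr}{tr}
\newcommand{\col}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}
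\newcommand{\mat}[4]{\begin{bmatrix} #1 & #2 \\ #3 & #4 \end{bmatrix}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\title{Rational boundary points of Fuchsian lattices \\ that are neither parabolic nor hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a Fuchsian lattice with rational entries in which the number $1$ has trivial stabilizer. Thus a rational number need not be a cusp or a hyperbolic fixed point, and its continued fraction with respect to the lattice need not stop or repeat. We construct such lattices for every closed hyperbolic surface, and inside $\PSL(\Z[1/p])$ for every prime $p$. We also give examples over every real quadratic field, and deduce that the thrice-punctured sphere is the only surface on which the phenomenon cannot occur. We close with questions about the Hecke groups, for which the problem remains open.
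\end{abstract}

\section{Introduction, main results and background}

\subsection{Rational points at infinity: cusps, special points, and the rest}

A basic problem about a Fuchsian lattice, that is, a discrete subgroup $\Gamma\subset\PSL(\R)$ of finite covolume, is to describe its cusps. It goes back to David Rosen \cite{rosen} for the Hecke groups, and Darren Long and Alan Reid \cite{LR} studied it for lattices with rational entries. For a Veech group, it asks for the periodic directions of a translation surface.

Let $K\subset\R$ be a number field. We say that $\Gamma$ is a \emph{lattice over $K$} if its elements are M\"obius transformations with coefficients in $K$, and the squares of their traces generate $K$. The second condition prevents us from enlarging $K$ artificially. The cusps of $\Gamma$ then lie in $\PP(K)=K\cup\{\infty\}$.

The stabilizer of a boundary point in a Fuchsian group is trivial or infinite cyclic, so a point of $\PP(K)$ is of one of three kinds. It is a \emph{cusp} if a parabolic element fixes it, and it is \emph{special} if a hyperbolic element fixes it. We call it \emph{wild} if its stabilizer is trivial. These correspond to continued fraction expansions that stop, that repeat, and that do neither. Cusps and special points are known in abundance.

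\begin{question}\label{q:main}
For a lattice over $\Q$, or over a real quadratic field $K$, is every point of the projective line over that field either a cusp or special?
\end{question}

The difficulty is that a finite computation can show that an expansion stops or repeats, but not that it does neither. Here we answer Question~\ref{q:main} in the negative, over each of these fields, by finding points whose entire infinite expansion can be written down.

\subsection{Main results}

Our simplest example is a twice-punctured torus, glued from the ideal hexagon in Figure~\ref{fig:hexagon}.

\begin{thmA}
The maps
\[
A(z)=9z+8,\qquad B(z)=\frac{9z}{8z+81},\qquad C(z)=\frac{213z-576}{64z-171}
\]
generate a lattice in $\PSL(\Q)$ that uniformizes a twice-punctured torus. The point $1$ is wild.
\end{thmA}

The expansion of $1$ in these generators is $BA^2B^3A^4B^5\cdots$ (Proposition~\ref{prop:expansion}). Only $A$ and $B$ appear in it, which leaves us free to change the rest of the surface.

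\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=1.9]
\draw[gray] (0,0) circle (1);
\foreach \a in {0,60,120,180,240,300}
  \draw[thick] (\a:1) to[bend left=50] (\a+60:1);
\node at (0:1.25) {$-19$};
\node at (60:1.18) {$-3$};
\node at (120:1.22) {$-\frac{9}{19}$};
\node at (180:1.22) {$\frac{171}{71}$};
\node at (240:1.16) {$3$};
\node at (300:1.2) {$\frac{71}{19}$};
\node at (30:0.82) {\scriptsize $B^{-1}$};
\node at (90:0.82) {\scriptsize $A^{-1}$};
\node at (150:0.82) {\scriptsize $B$};
\node at (210:0.82) {\scriptsize $C^{-1}$};
\node at (270:0.82) {\scriptsize $C$};
\node at (330:0.82) {\scriptsize $A$};
\node at (0,0) {$\Pi$};
\fill (150:1) circle (0.025);
\node at (150:1.14) {$1$};
\end{tikzpicture}
\caption{The fundamental hexagon $\Pi$ for Theorem~\ref{thm:explicit}, not to scale. The tile across the side labeled $g$ is $g\Pi$.\label{fig:hexagon}}
\end{figure}

\begin{thmB}
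Suppose that $g\ge2$ and $n\ge0$, or that $g=1$ and $n\ge2$. Then there are infinitely many pairwise incommensurable lattices in $\PSL(\Q)$ that uniformize a surface of genus $g$ with $n$ punctures and have a wild point.
\end{thmB}

A lattice with integer entries has no wild points (Theorem~\ref{thm:modular}). Allowing one prime in the denominators is already enough, and we can arrange that no congruence condition separates the wild points from the cusps.

\begin{thmC}
For every prime $p$, the group $\PSL(\Z[1/p])$ contains a non-cocompact Fuchsian lattice $\Gamma$ such that every orbit in $\PP(\Q)$ of every congruence subgroup of $\PSL(\Z)$ contains both cusps of $\Gamma$ and wild points of $\Gamma$.
\end{thmC}

Over a real quadratic field we use a second construction, in which the two generators are parabolic and the partial quotients grow exponentially.

\begin{thmD}
Let $K$ be a real quadratic field. There is a lattice over $K$ with a wild point that is
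\begin{enumerate}
\item contained in the Hilbert modular group $\PSL(\OO_K)$;
\item the group of a sphere with $n$ punctures, for any given $n\ge4$;
\item the group of a once-punctured torus in the family of Long and Reid.
\end{enumerate}
Each item refers to a separate lattice.
\end{thmD}

\subsection{The classical picture for the modular group}

For the modular group the answer to Question~\ref{q:main} is yes. We record this, since it accounts for the one exception in \S\ref{sec:summary}.

\begin{theorem}\label{thm:modular}
Every point of $\PP(\Q)$ is a cusp of $\Gamma$ in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is a lattice contained in $\PSL(\Z)$;
\item $\Gamma$ is a lattice over $K$ that uniformizes the thrice-punctured sphere, in which case $K=\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item By the Euclidean algorithm, $\PSL(\Z)$ is transitive on $\PP(\Q)$, so every rational is fixed by one of its parabolic elements. Since $\Gamma$ has finite index, it contains a power of that element.
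\item The group $\Gamma$ is conjugate to the principal congruence subgroup of level $2$, so $K=\Q$. The conjugating map sends three rational cusps to three rational cusps, so it preserves $\PP(\Q)$. Now apply (1).\qedhere
\end{enumerate}
\end{proof}

\subsection{Previous work on cusps and special points}

Over $\Q$, the closest work is that of Long and Reid \cite{LR}, on a two-parameter family $\Delta(u^2,2\tau)$ of once-punctured torus groups. They found non-arithmetic members for which every rational is a cusp, which they called \emph{pseudomodular}, and other members that have special points. Beicheng Lou, Ser Peow Tan and Anh Duc Vo \cite{LTV1,LTV2} built infinitely many commensurability classes of pseudomodular groups and studied their continued fractions. Mark Norfleet \cite{norfleet} showed that any finite set of rationals can be made special.

David Fithian \cite{fithian} used congruence conditions to prove that certain rationals are not cusps. His method does not say whether those rationals are special, and he notes that he does not know whether a group in Long and Reid's family with a rational non-cusp must have a special point. He also asks whether the presence of rational non-cusps is always detected by congruences, both for that family and for larger families of Fuchsian groups \cite[\S3]{fithian}. Theorem~\ref{thm:oneprime} gives a negative answer for general lattices over $\Q$.

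Over real quadratic fields, Armin Leutbecher \cite{leutbecher} showed that every point of $\PP(\Q(\sqrt5))$ is a cusp of the Hecke group $G_5$. Curtis McMullen \cite{mcm03,mcm22} proved the same for every lattice Veech group with quadratic trace field; see also Giovanni Panti \cite{panti}. Theorem~\ref{thm:quadratic}(1) shows that quadratic integer entries alone do not even give the weaker conclusion of Question~\ref{q:main}.

As far as we know, no wild point was previously known for any lattice over $\Q$ or over a real quadratic field.

\subsection{Related work}

Hecke groups over fields of higher degree can have special points. These were studied by Elise Hanson, Adam Merberg, Christopher Towse and Elena Yudovina \cite{HMTY}, by Pierre Arnoux and Thomas Schmidt \cite{AS}, and recently by Karl Winsor \cite{winsor}; see \cite{mcm23} for a survey. Experiments suggest that some Hecke groups also have wild points. We do not prove this, and in \S\ref{sec:veech} we show why our two constructions cannot.

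Over some larger fields there is a soft source of wild points. If a complex Galois conjugate of $\Gamma$ is quasi-Fuchsian, then any point of $K$ whose conjugate misses the limit set is wild. The fields in Question~\ref{q:main} have no complex place, so this argument is unavailable.

Our two expansions are instances of a device going back to Euler, in which one prescribes the tails of a continued fraction and solves for its partial quotients. The new point is that the resulting steps can all be powers of two fixed matrices that generate a discrete group. Their exponents grow in the same quadratic way as in the long finite expansions of \cite{mcm22}. To pass from two generators to a lattice, we use Robert Penner's description of cusps by vectors \cite{penner}, together with polygons whose sides are paired by half-turns, as in the Farey symbols of Ravi Kulkarni \cite{kulkarni} and the jigsaws of \cite{LTV1}.

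\section{Two infinite expansions}

We write $[\vx]=x_1/x_2\in\PP(\R)$ for the point determined by a nonzero column vector $\vx=(x_1,x_2)$. We use the same letter for a matrix in $\SL(\R)$ and for its M\"obius transformation.

\subsection{A test for trivial stabilizer}

We will not know every element of our lattices, so we need a test that uses only a few of them.

\begin{lemma}\label{lem:test}
Let $\Gamma$ be a Fuchsian group, let $h_1,h_2,\ldots\in\Gamma$, and let $\vx,\vy\in\R^2$ be nonzero. Put $\vx_k=h_k\vx$ and $\vy_k=h_k\vy$, and suppose that
\begin{enumerate}
\item the vectors $\vx_k$ are bounded;
\item the points $[\vx_k]$ are pairwise distinct;
\item there are disjoint closed sets $I,J\subset\PP(\R)$ with $[\vx_k]\in I$ and $[\vy_k]\in J$ for all $k$.
\end{enumerate}
Then $[\vx]$ has trivial stabilizer in $\Gamma$.
\end{lemma}

\begin{proof}
By (3), $\vx$ and $\vy$ are independent. Rescale $\vy$ so that $\det(\vx,\vy)=1$; then $\det(\vx_k,\vy_k)=1$ for all $k$. By (3) again, the angle between the lines $\R\vx_k$ and $\R\vy_k$ is bounded below, so the products $|\vx_k|\,|\vy_k|$ are bounded.

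Suppose that $g\in\Gamma$ fixes $[\vx]$, and write $g\vx=a\vx$ and $g\vy=b\vx+a^{-1}\vy$. Let $g_k=h_kgh_k^{-1}$. Every vector $\vz$ equals $\det(\vz,\vy_k)\vx_k+\det(\vx_k,\vz)\vy_k$, so
\[
g_k\vz=a\det(\vz,\vy_k)\,\vx_k+b\det(\vx_k,\vz)\,\vx_k+a^{-1}\det(\vx_k,\vz)\,\vy_k .
\]
Hence
\[
\|g_k\|\le(|a|+|a|^{-1})\,|\vx_k|\,|\vy_k|+|b|\,|\vx_k|^2,
\]
which is bounded. Since $\Gamma$ is discrete, the $g_k$ take only finitely many values. As $g_k$ fixes $[\vx_k]$, condition (2) shows that one of these values fixes three distinct points. It is then the identity, and so is $g$.
\end{proof}

\subsection{Two hyperbolic generators}

\begin{definition}\label{def:AB}
Let $t>1$ and $q=t^2$, and define
\[
A=\mat{t}{t-t^{-1}}{0}{t^{-1}},\qquad B=\mat{t^{-1}}{0}{(t-t^{-1})/q}{t}.
\]
\end{definition}

As M\"obius transformations, $A(z)=q(z+1)-1$ and $B=\iota A\iota$, where $\iota(z)=q/z$. Everything rests on the identity
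\[
A^n(q^{-n})=q^n(q^{-n}+1)-1=q^n .
\]
Undoing $A^n$ turns the large number $q^n$ into the small number $q^{-n}$, so the exponent $n$ is not forgotten. Then $\iota$ sends $q^{-n}$ to $q^{n+1}$, and the process starts again with a larger exponent. We need this statement for vectors.

\begin{lemma}\label{lem:AB}
Let $W_k=BA^2B^3A^4\cdots B^{2k-1}A^{2k}$. For every $k\ge1$,
\[
W_k\col{q^{-2k}}{1}=t^{k(2k-1)}\col11 .
\]
\end{lemma}

\begin{proof}
By induction,
\[
A^m=\mat{t^m}{t^m-t^{-m}}{0}{t^{-m}},\qquad B^m=\mat{t^{-m}}{0}{(t^m-t^{-m})/q}{t^m}.
\]
Therefore
\[
A^m\col{q^{-m}}{1}=t^m\col{1}{q^{-m}},\qquad
B^{m-1}\col{1}{q^{-m}}=\col{t^{1-m}}{t^{m-3}}=t^{m-3}\col{q^{2-m}}{1}.
\]
So $B^{m-1}A^m$ sends $(q^{-m},1)$ to $t^{2m-3}(q^{2-m},1)$. Apply this for $m=2k,2k-2,\ldots,2$. The exponents $2m-3$ add up to $k(2k-1)$.
\end{proof}

\begin{proposition}\label{prop:AB}
The point $1$ has trivial stabilizer in every Fuchsian group that contains $A$ and $B$.
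\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:test} with $h_k=W_k^{-1}$, $\vx=(1,1)$ and $\vy=(-1,1)$. By Lemma~\ref{lem:AB}, $\vx_k=t^{-k(2k-1)}(q^{-2k},1)$. These vectors are bounded, and they determine distinct points of $I=[0,1]$.

Let $J=[-q,-1]$. The map $A^{-1}(z)=-1+(z+1)/q$ sends $J$ into itself. Since $\iota(J)=J$, so does $B^{-1}$. As $[\vy]\in J$, all of the points $[\vy_k]$ lie in $J$.
\end{proof}

\subsection{Two parabolic generators}

\begin{definition}\label{def:PQ}
Let $\eta>1$ be a unit of norm $1$ in a real quadratic field $K$. Define
\[
\delta=\eta-\eta^{-1},\qquad \mu=\frac{\delta^2}{\eta},\qquad a_n=\frac{\eta^n-\eta^{-n}}{\delta},\qquad
P=\mat1\mu01,\qquad Q=\mat1011 .
\]
\end{definition}

We have $a_0=0$, $a_1=1$ and $a_{n+1}=(\eta+\eta^{-1})a_n-a_{n-1}$. Since $\eta+\eta^{-1}\in\Z$, the numbers $a_1,a_2,\ldots$ are positive integers.

\begin{lemma}\label{lem:PQ}
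Let $V_k=P^{a_1}Q^{a_2}P^{a_3}\cdots Q^{a_{2k}}$. For every $k\ge1$,
\[
V_k\col{\delta}{\eta^{-2k}}=\eta^{2k^2}\col{\delta}{1}.
\]
\end{lemma}

\begin{proof}
Since $a_{n+1}\delta=\eta^{n+1}-\eta^{-n-1}$ and $\mu a_n\eta^{n+1}=\delta(\eta^{2n}-1)$, we have
\[
P^{a_n}Q^{a_{n+1}}\col{\delta}{\eta^{-n-1}}=P^{a_n}\col{\delta}{\eta^{n+1}}=\eta^{2n}\col{\delta}{\eta^{1-n}}.
\]
Apply this for $n=2k-1,2k-3,\ldots,1$.
\end{proof}

\begin{proposition}\label{prop:PQ}
The point $\delta\in K$ has trivial stabilizer in every Fuchsian group that contains $P$ and $Q$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:test} with $h_k=V_k^{-1}$, $\vx=(\delta,1)$ and $\vy=(0,1)$. By Lemma~\ref{lem:PQ}, $\vx_k=\eta^{-2k^2}(\delta,\eta^{-2k})$. These vectors are bounded, and they determine distinct points of $I=[\delta,\infty]$.

Let $J=[-1,0]$. For $a,b\ge1$, the map $P^{-a}$ sends $J$ into $(-\infty,0]$, and $Q^{-b}(z)=z/(1-bz)$ sends $(-\infty,0]$ into $J$. So all of the points $[\vy_k]$ lie in $J$.
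\end{proof}

\begin{example}
Let $\phi$ be the golden ratio and $\eta=\phi^4$. Then $\delta=3\sqrt5$ and $\mu=45/\phi^4$. The exponents $a_n=1,7,48,329,\ldots$ are the Fibonacci numbers $F_{4n}$ divided by $3$. Theorem~\ref{thm:quadratic} will give a lattice in $\PSL(\Z[\phi])$ for which $3\sqrt5$ is wild, although it is a cusp of the Hecke group $G_5\subset\PSL(\Z[\phi])$.
\end{example}

\section{From two generators to lattices}

Propositions~\ref{prop:AB} and~\ref{prop:PQ} reduce our theorems to finding suitable lattices that contain $A$ and $B$, or $P$ and $Q$. In each case we start from four sides of an ideal polygon that are paired by the two generators, and fill the remaining gap with further sides.

\subsection{Decorated polygons}

\begin{definition}
A \emph{decorated polygon} is a cyclic list of at least three vectors $\vv_i\in\R^2$, each taken up to sign, such that the points $[\vv_i]$ are distinct and in cyclic order on $\PP(\R)$. These points are the vertices of an ideal polygon $\Pi$. The \emph{weight} of the side $(\vv_i,\vv_{i+1})$ is $|\det(\vv_i,\vv_{i+1})|$.

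A \emph{pairing} is an involution of the set of sides that preserves weights. If $(\vv_i,\vv_{i+1})$ is paired with $(\vv_j,\vv_{j+1})$, the \emph{gluing map} $g_i$ is the unique element of $\PSL(\R)$ with
\[
g_i\vv_i=\pm\vv_{j+1},\qquad g_i\vv_{i+1}=\pm\vv_j .
\]
It exists because the two weights are equal. A side may be paired with itself, and its gluing map is then a half-turn.
\end{definition}

\begin{lemma}\label{lem:polygon}
The gluing maps of a pairing generate a non-cocompact lattice with fundamental domain $\Pi$. If the vectors have entries in a subring $R\subset\R$, and the weight of $(\vv_i,\vv_{i+1})$ is a unit of $R$, then $g_i\in\PSL(R)$.
\end{lemma}

\begin{proof}
We use Poincar\'e's theorem \cite{maskit} in the following form. Suppose that the sides of a finite-sided ideal polygon $\Pi$ are paired by mutually inverse isometries, each of which carries $\Pi$ to the far side of the image side, and that no cycle transformation at an ideal vertex is hyperbolic. Then the isometries generate a discrete group with fundamental domain $\Pi$.

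Here $g_j=g_i^{-1}$ by uniqueness. The map $g_i$ preserves the orientation of the plane and reverses the boundary orientation of the side, so it carries $\Pi$ to the far side. The cycle transformation at $[\vv_i]$ sends $\vv_i$ to $\pm\vv_i$, so it is not hyperbolic. This proves the first claim.

For the second, $g_i$ is the matrix with columns $\pm\vv_{j+1},\pm\vv_j$ times the inverse of the matrix with columns $\vv_i,\vv_{i+1}$.
\end{proof}

We will fill gaps using the following observation. For independent vectors $\vu,\vw$ and $s\ge2$, the list
\begin{equation}\label{eq:chain}
\vu,\quad \vu+\vw,\quad \vu+2\vw,\quad\ldots,\quad \vu+(s-1)\vw,\quad \vw
\end{equation}
moves monotonically through the cone spanned by $\vu$ and $\vw$, and forms $s$ sides of equal weight.

\subsection{Punctured and closed surfaces over $\Q$}

\begin{lemma}\label{lem:pentagon}
Let $t\ge3$ and $\vv=(-t,1)$. Then
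\[
[A\vv]<[\vv]<[B\vv]<0<[BA\vv]<[AB\vv].
\]
\end{lemma}

\begin{proof}
Let $m=t^3-t^2+1$ and $r=q-1-q^2/m$. Since $\iota$ fixes $-t$ and $B=\iota A\iota$, the five points are
\[
-m,\qquad -t,\qquad -q/m,\qquad q/r,\qquad r .
\]
So it suffices to show that $m>t$ and $r>t$. The first is clear. For the second,
\[
\frac{q^2}{m}<\frac{t^2}{t-1}=t+1+\frac1{t-1}\le t+\frac32,
\]
which gives $r-t>t^2-2t-5/2>0$.
\end{proof}

Thus $A\vv,\ \vv,\ B\vv,\ BA\vv,\ AB\vv$ is a decorated pentagon. We pair
\begin{equation}\label{eq:pairs}
(\vv,B\vv)\ \text{ with }\ (AB\vv,A\vv),\qquad (A\vv,\vv)\ \text{ with }\ (B\vv,BA\vv).
\end{equation}
The gluing maps are $A$ and $B$. We call the fifth side the \emph{gap}. Its endpoints are $\vu=\pm BA\vv$ and $\vw=\pm AB\vv$, where we choose the signs that make all entries positive.

\begin{theorem}\label{thm:explicit}
The maps
\[
A(z)=9z+8,\qquad B(z)=\frac{9z}{8z+81},\qquad C(z)=\frac{213z-576}{64z-171}
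\]
generate a lattice in $\PSL(\Q)$ that uniformizes a twice-punctured torus. The point $1$ is wild.
\end{theorem}

\begin{proof}
The first two maps are those of Definition~\ref{def:AB} for $t=3$. The pentagon has vertices $-19$, $-3$, $-9/19$, $171/71$, $71/19$, and
\[
\vu=\frac1{81}\col{171}{71},\qquad \vw=\frac1{81}\col{213}{57},\qquad \vu+\vw=\frac{128}{81}\col31 .
\]
Insert $\vu+\vw$ in the gap, and pair the two new sides with each other. The matrix
\[
C=\frac1{21}\mat{213}{-576}{64}{-171}
\]
has determinant $1$, fixes $\vu+\vw$, and sends $\vu$ to $-\vw$. So it is their gluing map.

By Lemma~\ref{lem:polygon}, $A$, $B$ and $C$ generate a lattice. The sides of the hexagon are identified in the pattern $aba^{-1}b^{-1}cc^{-1}$, which gives a torus with two classes of vertices. The point $1$ is wild by Proposition~\ref{prop:AB}.
\end{proof}

\begin{theorem}\label{thm:surfaces}
Suppose that $g\ge2$ and $n\ge0$, or that $g=1$ and $n\ge2$. Then there are infinitely many pairwise incommensurable lattices in $\PSL(\Q)$ that uniformize a surface of genus $g$ with $n$ punctures and have a wild point.
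\end{theorem}

\begin{proof}
Let $t$ be an odd prime.

First suppose that $n\ge1$. Fill the gap with the chain \eqref{eq:chain}, where $s=4(g-1)+2(n-1)\ge2$. Pair the new sides as $g-1$ consecutive blocks of the form $aba^{-1}b^{-1}$, followed by $n-1$ blocks of the form $cc^{-1}$. The four sides in \eqref{eq:pairs} form one more block of the first kind, so the quotient has genus $g$ and $n$ punctures. By Lemma~\ref{lem:polygon} we obtain a lattice in $\PSL(\Q)$, and $1$ is wild by Proposition~\ref{prop:AB}.

Now suppose that $n=0$. We have $\tr A=\tr B=t+t^{-1}$ and $\tr AB=2+(1-q^{-1})^2$. The trace identity for the commutator gives
\[
\tr[A,B]=(\tr A)^2+(\tr B)^2+(\tr AB)^2-\tr A\,\tr B\,\tr AB-2=2-\frac{(q-1)^5}{q^4}.
\]
For $q\ge9$ we have $(q-1)^5/q^4\ge8^5/9^4>4$, so $\tr[A,B]<-2$. By a classical theorem of Fricke (see \cite{goldman}), any two real matrices with this property generate a Fuchsian group whose convex core is a one-holed torus, with geodesic boundary represented by their commutator.

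The axis of $[A,B]$ has an equation with rational coefficients. It therefore contains a point $x+iy$ with $x,y^2\in\Q$. The half-turn about this point is $E(z)=x-y^2/(z-x)$. It preserves the axis and exchanges its two sides. Gluing the one-holed torus to its image under $E$ along their boundaries gives a closed hyperbolic surface of genus $2$, whose group is
\[
\langle A,\ B,\ EAE^{-1},\ EBE^{-1}\rangle\subset\PSL(\Q).
\]
The point $1$ is wild by Proposition~\ref{prop:AB}. It stays wild in a subgroup of index $g-1$, which uniformizes a closed surface of genus $g$.

Finally, call a prime $p$ \emph{bad} for a lattice in $\PSL(\Q)$ if $p$ divides the denominator of the trace of some element. Such an element has an eigenvalue of $p$-adic absolute value greater than $1$, so $p$ also divides the denominator of the trace of each of its nontrivial powers. Hence the set of bad primes is an invariant of commensurability. It is finite, because the lattice is finitely generated. Our lattice contains a nontrivial power of $A$, so $t$ is bad. Varying $t$ gives infinitely many commensurability classes.
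\end{proof}

\subsection{One prime in the denominators, and no congruence obstruction}

\begin{theorem}\label{thm:oneprime}
For every prime $p$, the group $\PSL(\Z[1/p])$ contains a non-cocompact Fuchsian lattice $\Gamma$ such that every orbit in $\PP(\Q)$ of every congruence subgroup of $\PSL(\Z)$ contains both cusps of $\Gamma$ and wild points of $\Gamma$.
\end{theorem}

\begin{proof}
Let $R=\Z[1/p]$ and $t=p^2$, so that $A,B\in\SL(R)$. The entries of $\vv$ generate the unit ideal of $R$, and so the same holds for $\vu$ and for $\vw$. Each of these is therefore a power of $p$ times a primitive integer vector.

For a large integer $D$, insert in the gap all reduced fractions of denominator at most $D$ that lie strictly between $[\vu]$ and $[\vw]$, represented by primitive vectors with positive entries. Consecutive Farey fractions have determinant $\pm1$, so the weights of the new sides are units of $R$.

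Next choose two consecutive inserted vectors $\vc,\vb$, in this order, and put $\va_j=\vc+j\vb$. Between them insert
\[
\va_2,\ \va_4,\ \va_6,\ \va_8,\ \va_9,\ \va_{11},\ \va_{13}.
\]
For $j=2,6,11$, the two sides at $\va_j$ have weight $2$, and we pair them with each other. Their gluing map $T_j$ fixes $\va_j$ and sends $\va_j-2\vb$ to $-(\va_j+2\vb)$, so it sends $\vb$ to $\vb+\va_j$. Hence
\[
T_j\vz=\vz\pm\det(\va_j,\vz)\,\va_j,
\]
and $T_j\in\SL(\Z)$. Every other side in the gap has unit weight, and we pair it with itself. By Lemma~\ref{lem:polygon} we obtain a non-cocompact lattice $\Gamma\subset\PSL(R)$. The point $1$ is wild by Proposition~\ref{prop:AB}.

We claim that $T_2,T_6,T_{11}$ generate $\SL(\Z/N)$ for every $N$. Let $\ell^e$ be a prime power exactly dividing $N$. Since $\det(\va_2,\va_6)=\pm4$ and $\det(\va_6,\va_{11})=\pm5$, one of these two pairs is a basis modulo $\ell^e$. In that basis, the two corresponding maps $T_j$ are upper and lower unitriangular with unit off-diagonal entries, so they generate $\SL(\Z/\ell^e)$. Raise them to a power that is $1$ modulo $\ell^e$ and $0$ modulo $N/\ell^e$. This leaves them unchanged modulo $\ell^e$ and makes them trivial modulo $N/\ell^e$. The claim now follows from the Chinese remainder theorem.

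Let $x,y\in\PP(\Q)$, and choose $g\in\SL(\Z)$ with $gx=y$. By the claim, there is $\gamma\in\langle T_2,T_6,T_{11}\rangle$ with $\gamma\equiv g\pmod N$. Then $\gamma x=(\gamma g^{-1})y$ lies in the orbit of $y$ under the principal congruence subgroup of level $N$. Taking $x$ to be a cusp, and then $x=1$, completes the proof.
\end{proof}

\subsection{Lattices over real quadratic fields}

\begin{theorem}\label{thm:quadratic}
Let $K$ be a real quadratic field. There is a lattice over $K$ with a wild point that is
\begin{enumerate}
\item contained in the Hilbert modular group $\PSL(\OO_K)$;
\item the group of a sphere with $n$ punctures, for any given $n\ge4$;
\item the group of a once-punctured torus in the family of Long and Reid.
\end{enumerate}
Each item refers to a separate lattice.
\end{theorem}

\begin{proof}
In Definition~\ref{def:PQ}, choose $\eta>6$. Then $\mu=\eta-2\eta^{-1}+\eta^{-3}$ lies in $\Z[\eta]$ and exceeds $4$. Its Galois conjugate is $\mu'=\eta^2\mu>\mu$. Consider the decorated pentagon
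\[
\col10,\quad\col{-2}1,\quad\col01,\quad\col21,\quad\col{\mu-2}1 .
\]
Pair the two sides at $\infty$ with each other, and the two sides at $0$ with each other. The gluing maps are $P^{\pm1}$ and $Q^{\pm1}$. The gap runs from $2$ to $\mu-2$.

\begin{enumerate}
\item The number $\mu-4$ and its conjugate are both positive. The cones spanned by $(\eta^k,\eta^{-k})$ and $(\eta^{k+1},\eta^{-k-1})$, for $k\in\Z$, cover the open positive quadrant, and each pair $\eta^k,\eta^{k+1}$ is a $\Z$-basis of $\Z[\eta]$. So $\mu-4=i\eta^k+j\eta^{k+1}$ for some integers $i,j\ge0$ and $k$.

We may therefore fill the gap with vectors $(x,1)$, where $x$ increases from $2$ to $\mu-2$ in steps that are powers of $\eta$. The new sides have unit weight, and we pair each with itself. Lemma~\ref{lem:polygon} gives a lattice in $\PSL(\OO_K)$ that contains $P$ and $Q$.

\item Fill the gap with the chain \eqref{eq:chain}, where $s=2(n-3)$, and pair the new sides in blocks of the form $cc^{-1}$. There are $n-1$ such blocks in all. Lemma~\ref{lem:polygon} gives a lattice in $\PSL(K)$ that contains $P$ and $Q$ and uniformizes a sphere with $n$ punctures.

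\item For $u^2>0$ and $\tau>1+u^2$, the group $\Delta(u^2,2\tau)$ uniformizes a once-punctured torus, and its elements have coefficients in $\Q(u^2,\tau)$. It has index two in a Fuchsian group generated by three half-turns, listed in \cite[\S2.2]{LTV2}. One of them is $z\mapsto-u^2/z$, and their product is $z\mapsto z+\tau$.

Take $u^2=4/\mu$ and $\tau=2$, and conjugate by $z\mapsto\mu z/2$. The larger group now contains $P$ and $S(z)=-\mu/z$, and so it contains $SP^{-1}S=Q$.
\end{enumerate}

In all three cases $\delta$ has trivial stabilizer, by Proposition~\ref{prop:PQ}. In the original coordinate of (3), this point is $2\delta/\mu\in K$. Each lattice contains $P^2Q^2$, whose trace is $2+4\mu$. The square of this trace differs from its conjugate, so it generates $K$.
\end{proof}

\subsection{Summary}\label{sec:summary}

We can now say exactly which surfaces admit wild points.

\begin{theorem}
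Let $\Sigma$ be a connected orientable surface of finite type and negative Euler characteristic.
\begin{enumerate}
\item If $\Sigma$ is the thrice-punctured sphere, then no lattice over a number field that uniformizes $\Sigma$ has a wild point.
\item Otherwise, $\Sigma$ is uniformized by a lattice over $\Q$, or over a real quadratic field, that has a wild point.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem~\ref{thm:modular}. For part (2), Theorem~\ref{thm:quadratic} covers the other punctured spheres and the once-punctured torus, and Theorem~\ref{thm:surfaces} covers the rest.
\end{proof}

\section{Consequences and open questions}

\subsection{An expansion that neither stops nor repeats}

An ideal fundamental polygon, with sides labeled as in Figure~\ref{fig:hexagon}, defines a continued fraction algorithm. A boundary point $z$ that is not a vertex lies beyond exactly one side. We record the label $g$ of that side, replace $z$ by $g^{-1}z$, and continue.

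\begin{proposition}\label{prop:expansion}
For the lattice of Theorem~\ref{thm:explicit}, the expansion of $1$ is $BA^2B^3A^4B^5\cdots$.
\end{proposition}

\begin{proof}
The interval $A[0,\infty]=[8,\infty]$ lies beyond the side labeled $A$, and $B[0,\infty]=[0,9/8]$ lies beyond the side labeled $B$. So if $W$ is a positive word in $A$ and $B$, and $z>0$, then the expansion of $W(z)$ begins with $W$. By Lemma~\ref{lem:AB}, $1=W_k(9^{-2k})$ for every $k$.
\end{proof}

The usual way to test whether a point is a cusp is to run such an algorithm until it reaches a vertex or enters a cycle. Since the points $9^{-2k}$ are distinct, this test can run forever, even for a rational point and a lattice with rational entries.

\subsection{Why the constructions miss the Hecke groups}\label{sec:veech}

The Hecke groups, like all lattice Veech groups, satisfy the hypotheses of the next proposition; see \cite{mcm23}.

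\begin{proposition}
Let $\Gamma$ be a Fuchsian group whose traces are totally real algebraic integers. Suppose that for each hyperbolic $\gamma\in\Gamma$, no Galois conjugate of $\tr\gamma$ exceeds $\tr\gamma$ in absolute value. Then no conjugate of $\Gamma$ contains a pair $A,B$ as in Definition~\ref{def:AB}, or a pair $P,Q$ as in Definition~\ref{def:PQ}.
\end{proposition}

\begin{proof}
The trace of $PQ$ is $2+\mu$, and its conjugate $2+\eta^2\mu$ is larger.

For the other pair, let $\beta=\tr AB-2=(1-q^{-1})^2$, so that $0<\beta<1$. The number $q=((\tr A)^2-4)/\beta$ would be totally real, so $\beta$ would be a totally positive algebraic integer. Its norm is at least $1$, so some conjugate of $\beta$ exceeds $1$. The corresponding conjugate of $\tr AB$ then exceeds $3$, while $2<\tr AB<3$.
\end{proof}

\subsection{Further questions}

\begin{question}
Does any Hecke group, normalized to be a lattice over its invariant trace field, have a wild point?
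\end{question}

\begin{question}
Can a once-punctured torus group over $\Q$ have a wild point? Theorem~\ref{thm:quadratic} needs a quadratic parameter, and Theorem~\ref{thm:explicit} needs a second puncture.
\end{question}

\begin{question}
Our lattices over $\Q$ also have special points, such as the fixed points of $A$. Is there a non-cocompact lattice over $\Q$ with wild points but no special points? Within Long and Reid's family, this is Fithian's question.
\end{question}

\begin{question}
Is there an algorithm that decides whether a given rational number is a cusp of a given lattice over $\Q$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS} P. Arnoux and T. A. Schmidt, \emph{Veech surfaces with non-periodic directions in the trace field}, J. Mod. Dyn. 3 (2009), 611--629.

\bibitem{fithian} D. Fithian, \emph{Congruence obstructions to pseudomodularity of Fricke groups}, C. R. Acad. Sci. Paris, Ser. I 346 (2008), 603--606. Section numbers refer to arXiv:0707.4261.

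\bibitem{goldman} W. M. Goldman, \emph{The modular group action on real $SL(2)$-characters of a one-holed torus}, Geom. Topol. 7 (2003), 443--486.

\bibitem{HMTY} E. Hanson, A. Merberg, C. Towse and E. Yudovina, \emph{Generalized continued fractions and orbits under the action of Hecke triangle groups}, Acta Arith. 134 (2008), 337--348.

\bibitem{kulkarni} R. S. Kulkarni, \emph{An arithmetic-geometric method in the study of the subgroups of the modular group}, Amer. J. Math. 113 (1991), 1053--1133.

\bibitem{leutbecher} A. Leutbecher, \emph{\"Uber die Heckeschen Gruppen $G(\lambda)$}, Abh. Math. Sem. Univ. Hamburg 31 (1967), 199--205.

\bibitem{LR} D. D. Long and A. W. Reid, \emph{Pseudomodular surfaces}, J. Reine Angew. Math. 552 (2002), 77--100.

\bibitem{LTV1} B. Lou, S. P. Tan and A. D. Vo, \emph{Hyperbolic jigsaws and families of pseudomodular groups, I}, Geom. Topol. 22 (2018), 2339--2366.

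\bibitem{LTV2} B. Lou, S. P. Tan and A. D. Vo, \emph{Hyperbolic jigsaws and families of pseudomodular groups II}, arXiv:2010.10725.

\bibitem{maskit} B. Maskit, \emph{On Poincar\'e's theorem for fundamental polygons}, Adv. Math. 7 (1971), 219--230.

\bibitem{mcm03} C. T. McMullen, \emph{Teichm\"uller geodesics of infinite complexity}, Acta Math. 191 (2003), 191--223.

\bibitem{mcm22} C. T. McMullen, \emph{Billiards, heights, and the arithmetic of non-arithmetic groups}, Invent. Math. 228 (2022), 1309--1351.

\bibitem{mcm23} C. T. McMullen, \emph{Billiards and Teichm\"uller curves}, Bull. Amer. Math. Soc. 60 (2023), 195--250.

\bibitem{norfleet} M. Norfleet, \emph{Many examples of non-cocompact Fuchsian groups sitting in $\PSL(\Q)$}, arXiv:1209.6616.

\bibitem{panti} G. Panti, \emph{Decreasing height along continued fractions}, arXiv:1802.09378.

\bibitem{penner} R. C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. 113 (1987), 299--339.

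\bibitem{rosen} D. Rosen, \emph{A class of continued fractions associated with certain properly discontinuous groups}, Duke Math. J. 21 (1954), 549--563.

\bibitem{winsor} K. Winsor, \emph{Hecke triangle groups and special hyperbolic elements}, arXiv:2605.30064.

\end{thebibliography}

\end{document}
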